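\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate,xspace}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\msc}{\textsc{Min-Sum Cycle Packing}\xspace}
\newcommand{\mvc}{\textsc{Min-Vector Cycle Packing}\xspace}
\newcommand{\cp}{\textsc{Cycle Packing}\xspace}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}

\title{Packing $k$ Short Cycles in $n^{\OO(k)}$ Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\msc asks for $k$ disjoint cycles of smallest total length in a weighted undirected graph. Bentert et al.\ [SODA 2025] solved it in $n^{\OO(k^6)}$ time and asked whether $n^{\OO(k)}$ is possible. We show that it is, for both vertex-disjoint and edge-disjoint cycles. The algorithm is a best-first search, and its analysis rests on a counting theorem that we prove with entropy. If a graph has at most $\nu$ disjoint cycles of length at most $L$, then it has at most $2n^{\OO(\nu+\ell/L)}$ unions of disjoint cycles of total length at most $\ell$. This exponent is optimal up to a constant factor.

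As a consequence, the classical \cp problem can be solved in $2^{\OO(k\log k)}n^{\OO(1)}$ time, which improves the known $2^{\OO(k\log^2k/\log\log k)}$ dependence on $k$. We also give an $f(k)n^{\OO(k)}$-time algorithm for the variant in which each cycle has its own length bound. Finally, we place \msc between sparse binary constraint satisfaction and vertex-weighted \textsc{Clique}, by reductions that change the parameter only linearly.
\end{abstract}

\section{Introduction}

The subject of this paper is the problem below.

\begin{center}
\fbox{\begin{minipage}{0.92\textwidth}
\msc\\[2pt]
\emph{Input:} An $n$-vertex graph $G$, positive edge weights $w$, a positive integer $k$, and a budget $\ell$.\\
\emph{Task:} Determine whether $G$ has $k$ vertex-disjoint cycles whose lengths sum to at most $\ell$.
\end{minipage}}
\end{center}

In the \emph{edge-disjoint variant}, the cycles may share vertices but not edges. Bentert, Fomin, Golovach, Korhonen, Lochet, Panolan, Ramanujan, Saurabh, and Simonov~\cite{psc} proved that both variants are W[1]-hard parameterized by $k$, and that both can be solved in $n^{\OO(k^6)}$ time. They asked whether the running time can be lowered to $n^{\OO(k)}$. We are not aware of any improvement on their exponent. Our main theorem answers the question.

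\begin{restatable}{theorem}{thmmain}\label{thm:main}
\msc and its edge-disjoint variant admit deterministic algorithms running in $n^{\OO(k)}$ time. The algorithms return $k$ disjoint cycles of minimum total length whenever $k$ disjoint cycles exist.
\end{restatable}

The constant in the exponent is absolute, and there is no additional factor depending on $k$. The theorem comes from the following counting result.

\begin{restatable}{theorem}{thmcount}\label{thm:count}
Let $(G,w)$ be a weighted $n$-vertex graph, let $L>0$ and $\ell\ge0$, and let $\nu$ be the maximum number of vertex-disjoint cycles of length at most $L$ in $G$. Then at most $2n^{385\nu+72\ell/L}$ edge sets of weight at most $\ell$ are unions of vertex-disjoint cycles. The same holds with ``edge-disjoint'' in both places.
\end{restatable}

In particular, a graph without $k$ vertex-disjoint cycles has only $n^{\OO(k)}$ cycles. Both terms of the exponent are optimal up to constant factors. Indeed, $r$ disjoint copies of $K_{2,t}$ with $t\ge\max\{r,3\}$ and unit weights have $\binom t2^r=n^{\Omega(r)}$ packings of total length $\ell=4r$. Here $L=3$ gives $\nu=0$, whereas $L=\ell$ gives $\nu=r$ and $\ell/L=1$.

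Bentert et al.\ also obtained the bound $n^{\OO(k^6)}$ for \mvc. In that problem the input specifies $\ell_1\le\dots\le\ell_k$, and we look for disjoint cycles $C_1,\dots,C_k$ with $w(C_i)\le\ell_i$. The exponent can be made linear here too, at the cost of a factor depending on $k$.

\begin{restatable}{theorem}{thmvector}\label{thm:vector}
\mvc and its edge-disjoint variant can be solved in $2^{k^{\OO(1)}}n^{\OO(k)}$ time, and also in $n^{\OO(k^2)}$ time.
\end{restatable}

Can the exponent be sublinear? The customary tool for such questions is the Exponential Time Hypothesis, but refutations of it have recently been announced (see the account in~\cite{aftereth}). We therefore compare \msc directly with two standard problems. In \textsc{Binary CSP}, we assign values from a finite domain to variables, subject to constraints that each list the allowed pairs of values for two variables. In \textsc{Weighted Clique}, we look for a clique of prescribed size whose vertex weights sum to at most a given budget.

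\begin{restatable}{theorem}{thmred}\label{thm:red}
The following hold for \msc and for its edge-disjoint variant.
\begin{itemize}
\item[(i)] In $2^{k^{\OO(1)}}n^{\OO(1)}$ time, an instance can be reduced to the disjunction of $2^{\OO(k)}$ instances of \textsc{Weighted Clique}, each with $2^{k^{\OO(1)}}n^2$ vertices and clique size at most $26k$.
\item[(ii)] In polynomial time, \textsc{Binary CSP} with $q$ constraints can be reduced to an instance with $k\le5q$ on a subcubic graph with unit weights.
\end{itemize}
\end{restatable}

Thus an $f(k)n^{o(k)}$-time algorithm for \msc would give one for \textsc{Binary CSP} with $k$ constraints, and it would follow from one for \textsc{Weighted Clique}. We claim no lower bound on the running time beyond this comparison.

Our last result concerns \cp, which asks for $k$ vertex-disjoint cycles with no restriction on their lengths. The best dependence on $k$ known to us is $2^{\OO(k\log^2k/\log\log k)}$, due to Lokshtanov, Mouawad, Saurabh, and Zehavi~\cite{lmsz}. Since Theorem~\ref{thm:main} has no extra factor depending on $k$, it is useful even on graphs with $k^{\OO(1)}$ vertices. This leads to a better bound.

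\begin{restatable}{theorem}{thmcp}\label{thm:cp}
\cp can be solved deterministically in $2^{\OO(k\log k)}n^{\OO(1)}$ time.
\end{restatable}

\paragraph{Remark on the weights.} Running times count an arithmetic operation on weights as one step. The algorithm of Theorem~\ref{thm:main} only compares weights of edge sets, so it is strongly polynomial for every fixed $k$. We have not optimized the constants.

\subsection{Overview of the methods}

\subsubsection{\msc}
From~\cite{psc} we take the plan of showing that a graph without a short packing has few short candidates. That paper counts single paths and then combines $k$ cycles. Such an approach cannot directly give an exponent below $k^2$, because there may be $n^{\Omega(k)}$ short paths. We count whole packings instead.

Let $F$ be a uniformly random light packing, so that its entropy is the logarithm of the number we want to bound. We show that either this entropy is small, or there is a short cycle $D$ such that the behavior of $F$ around $D$ carries only $\OO(\log n)$ bits. In the second case we reveal these bits, delete $D$, and continue with the conditional distribution. The deleted cycles are disjoint, so this happens at most $\nu$ times.

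To find $D$, we pass to the symmetric difference of two independent copies of $F$, and we define a quantity $\Phi$ from its edge marginals. Up to an additive error, $\Phi$ bounds the entropy of $F$. We also give every edge a price, so that the price of a cycle bounds the information revealed around it and the expected total price is $2\Phi$. A weighted Moore bound then shows that, when $\Phi$ is large, some cycle is both short and of price $\OO(\log n)$.

\subsubsection{Individual length bounds}
For Theorems~\ref{thm:vector} and~\ref{thm:red}(i) we use \emph{flowers}, which are large families of short cycles that are disjoint outside a core of at most two vertices. If there is no flower, then any two vertices are joined by few short paths. If there are $k$ flowers with disjoint cores, one for each length bound, then we can assemble a solution. So we collect flowers greedily. If this fails at step $j$, then the first $j$ cycles of any solution consist of $\OO(j)$ paths from a list of size $2^{k^{\OO(1)}}n^2$.

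\subsection{Related Work}
The closest work is~\cite{psc}. Agrawal et al.~\cite{diverse} later settled two other questions from that paper. They showed that packing $k$ \emph{shortest} cycles is W[1]-hard, and that the edge-disjoint version of this problem has a single-exponential algorithm on planar graphs. For paths with prescribed ends, Bj\"orklund and Husfeldt~\cite{bh} minimize the total length of two disjoint paths in randomized polynomial time. Recent algorithms find $k$ disjoint shortest paths in $n^{\OO(k^2)}$ time~\cite{amiri,lrs}. They require each path to be shortest in the whole graph, which is a different condition from ours.

The case $\nu=0$ of Theorem~\ref{thm:count} is essentially Subramanian's theorem~\cite{sub} that $n^{\OO(\alpha)}$ cycles have length at most $\alpha$ times the girth. Cutting a walk into pieces shorter than half the girth, as we do in Lemma~\ref{lem:moore}, is the standard device for such bounds and is also used in~\cite{psc}. The same lemma builds on the non-backtracking walk proof of the Moore bound by Alon, Hoory, and Linial~\cite{ahl}, and on its entropy formulation by Babu and Radhakrishnan~\cite{br}. Our flowers are a version of the sunflowers of Erd\H{o}s and Rado~\cite{er}.

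The reduction for Theorem~\ref{thm:red}(ii) is a variation on the hardness proof in~\cite{psc}. The exponent of \textsc{Binary CSP} with few constraints was studied by Marx~\cite{marx}. Abboud, Lewi, and Williams~\cite{alw} relate vertex-weighted cliques to unweighted ones. The proof of Theorem~\ref{thm:cp} uses the preprocessing of~\cite{lmsz}, as well as their idea of guessing the order in which a solution attaches to long paths.

\section{Preliminaries}
We write $[p]=\{1,\dots,p\}$. Logarithms are binary, and we assume $n\ge3$.

\paragraph{Graphs.} Graphs are undirected, and they are simple unless we call them multigraphs. The \emph{weight} or \emph{length} $w(F)$ of an edge set or subgraph $F$ is the sum of the weights of its edges. An edge set is a \emph{$T$-join} if $T$ is its set of odd-degree vertices, and it is \emph{even} if $T=\emptyset$. An \emph{arc} is an edge with a direction. A walk is \emph{non-backtracking} if it never uses the same edge twice in a row. In a forest, such a walk is determined by its first and last vertex.

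We treat two settings at once. For a cycle $D$, the terms below are interpreted as follows.
\begin{center}
\begin{tabular}{l|l|l}
 & \emph{vertex setting} & \emph{edge setting}\\\hline
disjoint & vertex-disjoint & edge-disjoint\\
admissible edge set & maximum degree at most two & any edge set\\
$E_D$ & all edges with an end on $D$ & $E(D)$
\end{tabular}
\end{center}
In either setting, the unions of disjoint cycles are exactly the admissible even sets. Let $\nu_L(G)$ be the maximum number of disjoint cycles of length at most $L$. Every cycle of $G-E_D$ is disjoint from $D$, so
\begin{equation}\label{eq:drop}
\nu_L(G-E_D)\le\nu_L(G)-1\qquad\text{whenever }w(D)\le L.
\end{equation}

\paragraph{Entropy.} We write $H$ for Shannon entropy and refer to~\cite{ct} for background. We use the chain rule and the fact that conditioning does not increase entropy. The indicator of an event of probability $p>0$ has entropy at most $p\log(4/p)$. We also need the following two classical results.

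\begin{proposition}[Gibbs' inequality]\label{prop:gibbs}
If $Q$ is a positive function on the values of a finitely supported random variable $X$ and $\sum_xQ(x)\le1$, then $H(X)\le\EE\log(1/Q(X))$.
\end{proposition}

\begin{proposition}[Erd\H{o}s and P\'osa~\cite{ep}]\label{prop:ep}
A graph without $t$ vertex-disjoint cycles can be turned into a forest by deleting $\OO(t\log t)$ vertices.
\end{proposition}

\section{\msc in $n^{\OO(k)}$ time}\label{sec:main}
This section contains the proofs of Theorems~\ref{thm:main} and~\ref{thm:count}. We begin with three lemmas about an arbitrary distribution on even edge sets.

\subsection{Random even sets}\label{sec:even}
Let $Y$ be a random even subset of $E(G)$. In the vertex setting, assume that $Y$ always has maximum degree at most four. Put $p_e=\Pr[e\in Y]$, and let $G^+$ be the subgraph formed by the edges with $p_e>0$. For a vertex $v$ and an incident edge $e$ of $G^+$, define
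\[
d_v=\sum_{f\ni v}p_f,\qquad \pi_v(e)=\frac{p_e}{d_v},\qquad
\theta_v(e)=\log\frac1{2\pi_v(e)},\qquad \eta_v=\sum_{f\ni v}\pi_v(f)\theta_v(f).
\]
Here and throughout this subsection, sums range over $G^+$. Whenever $Y$ contains $e$, it contains another edge at $v$. Hence $p_e\le d_v-p_e$, which gives $\pi_v(e)\le1/2$ and $\theta_v(e)\ge0$. Let
\[
\Phi=\sum_vd_v\eta_v=\sum_{e=uv}p_e\bigl(\theta_u(e)+\theta_v(e)\bigr).
\]
The \emph{price} of an edge $e=uv$ is $\rho(e)=\theta_u(e)+\theta_v(e)+\eta_u+\eta_v\ge0$. By the two expressions for $\Phi$,
\begin{equation}\label{eq:price}
\sum_ep_e\rho(e)=2\Phi.
\end{equation}

We first show that $\Phi$ controls the entropy of $Y$. Let $\kappa(Y)$ be the number of connected components of $Y$, not counting isolated vertices.

\begin{lemma}\label{lem:encode}
$H(Y)\le1+\Phi+4\,\EE\kappa(Y)\log n$.
\end{lemma}
\begin{proof}
We may assume that $G^+$ has $m\ge1$ edges. For every value $y$ of $Y$, fix a list of Euler tours, one for each component of $y$.

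Generate a random list of walks by repeating the following step. With probability $1/2$, stop. Otherwise choose a uniform arc of $G^+$ and a uniform $t\in[m]$, and extend the arc to a walk with $t$ arcs. After entering $v$ along $e$, the walk leaves along $f\ne e$ with probability
\[
\frac{\pi_v(f)}{1-\pi_v(e)}\ \ge\ 4\pi_v(e)\pi_v(f)\ =\ 2^{-\theta_v(e)-\theta_v(f)},
\]
where we used $4x(1-x)\le1$.

Let $Q(y)$ be the probability of generating the list fixed for $y$. Distinct values have distinct lists, so $\sum_yQ(y)\le1$. Each end of each edge of $y$ takes part in at most one transition of the list. As $\theta\ge0$ and $4m^2\le n^4$, we get
\[
\log\frac1{Q(y)}\le1+4\kappa(y)\log n+\sum_{e=uv\in y}\bigl(\theta_u(e)+\theta_v(e)\bigr).
\]
Take expectations and apply Proposition~\ref{prop:gibbs}.
\end{proof}

Next, the price of a cycle bounds the information that $Y$ carries around it.

\begin{lemma}\label{lem:reveal}
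Every cycle $D$ of $G^+$ satisfies $H(Y\cap E_D)\le1+6\rho(D)$.
\end{lemma}
\begin{proof}
Orient $D$. For $v\in V(D)$, let $e_v$ be the edge of $D$ entering $v$, and let $A_v$ be the set of edges of $E_D\cap E(G^+)$ incident with $v$. We claim that
\begin{equation}\label{eq:local}
H\bigl(Y\cap A_v\,\big|\,Y\cap\{e_v\}\bigr)\le12\eta_v+2\theta_v(e_v).
\end{equation}
If $d_v>4$, then we are in the edge setting, and $A_v$ has only one edge besides $e_v$. Moreover $\pi_v(e_v)<1/4$, so $\theta_v(e_v)>1$ and \eqref{eq:local} holds.

Suppose that $d_v\le4$, and let $f_1,f_2$ be two edges at $v$ with the largest probabilities. Any other edge $f$ of $G^+$ at $v$ has $\pi_v(f)\le1/3$, and hence $\theta_v(f)>1/2$. The function $x\log(4/x)$ is increasing on $(0,4/3]$, and $p_f\le4\pi_v(f)\le4/3$. Therefore
\[
H(Y\cap\{f\})\le4\pi_v(f)\log\frac1{\pi_v(f)}=4\pi_v(f)\bigl(1+\theta_v(f)\bigr)\le12\pi_v(f)\theta_v(f).
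\]
So the indicators of all these other edges have joint entropy at most $12\eta_v$. Since $Y$ is even, they determine $Y$ at $v$ once the indicator of either $f_1$ or $f_2$ is known. If $e_v\in\{f_1,f_2\}$, such an indicator is given. Otherwise it costs at most $1\le2\theta_v(e_v)$ further bit. This proves \eqref{eq:local}.

Now reveal whether one edge of $D$ lies in $Y$, and then reveal the sets $Y\cap A_v$ in order along $D$, starting at the head of that edge. When we reach $v$, we already know whether $e_v\in Y$. The chain rule gives
\[
H(Y\cap E_D)\le1+\sum_{v\in V(D)}\bigl(12\eta_v+2\theta_v(e_v)\bigr)\le1+6\rho(D),
\]
because each $\eta_v$ occurs twice in $\rho(D)$.
\end{proof}

The third lemma is a weighted Moore bound in terms of $\Phi$.

\begin{lemma}\label{lem:moore}
Suppose that $\Phi>0$. Let $\lambda$ be a positive function on $E(G^+)$, and put $\Lambda=\sum_ep_e\lambda(e)$. Then $G^+$ has a cycle $D$ with $\lambda(D)\le16(\Lambda/\Phi)\log n$.
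\end{lemma}
\begin{proof}
We construct a stationary non-backtracking walk and estimate its entropy from both sides.

Fix a vertex $v$. Partition its edges into three groups, possibly empty, of $\pi_v$-masses $\alpha_1,\alpha_2,\alpha_3\le1/2$. To do so, start from singletons and merge the two lightest groups as long as there are at least four. For $e$ in group $i$ and $f$ in group $j\ne i$, let
\[
q_v(e,f)=\frac{\alpha_i+\alpha_j-1/2}{\alpha_i\alpha_j}\,\pi_v(e)\pi_v(f),
\]
and let $q_v(e,f)=0$ if $e$ and $f$ lie in the same group. Then $q_v$ is symmetric and nonnegative, and
\begin{equation}\label{eq:coupling}
\sum_fq_v(e,f)=\pi_v(e),\qquad q_v(e,f)\le2\pi_v(e)\pi_v(f).
\end{equation}
The equality follows from $\sum_{j\ne i}(\alpha_i+\alpha_j-1/2)=\alpha_i$. An empty group contributes zero to this sum, since the other two masses then equal $1/2$. The inequality follows from $(1-2\alpha_i)(1-2\alpha_j)\ge0$.

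Consider the Markov chain on arcs that, after entering $v$ along $e$, leaves along $f$ with probability $q_v(e,f)/\pi_v(e)$. It never backtracks. Let $S=2\sum_ep_e$. Giving each of the two arcs of $e$ mass $p_e/S$ defines a stationary distribution, because
\[
\sum_{e\ni v}p_e\frac{q_v(e,f)}{\pi_v(e)}=d_v\sum_{e\ni v}q_v(e,f)=p_f.
\]
Let $W$ be the stationary walk with $t+1$ arcs. By \eqref{eq:coupling}, a transition that leaves $v$ along $f$ has probability at most $2^{-\theta_v(f)}$. Counting length with multiplicity, we obtain
\begin{equation}\label{eq:walk}
H(W)\ge\frac{t\Phi}S,\qquad\EE\lambda(W)=\frac{2(t+1)\Lambda}S.
\end{equation}

Since $G^+$ is a nonempty union of even sets, it has a cycle. Let $g$ be the minimum $\lambda$-length of a cycle in $G^+$. Two non-backtracking walks from $x$ to $y$, each of length less than $g/2$, must coincide, because their union is a forest. Cut $W$ into blocks from left to right, closing a block as soon as its length reaches $g/2$ or the walk ends. The number of blocks is $b(W)\le2\lambda(W)/g+1$. A block without its last arc is shorter than $g/2$, so a block is determined by its first vertex and its last arc. Thus at most $n^{3b}$ values of $W$ have $b$ blocks, and Proposition~\ref{prop:gibbs} applies with $Q(W)=n^{-4b(W)}$. Together with \eqref{eq:walk}, it gives
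\[
\frac{t\Phi}S\le H(W)\le4\log n\left(\frac{4(t+1)\Lambda}{Sg}+1\right).
\]
Dividing by $t$ and letting $t\to\infty$ yields $g\le16(\Lambda/\Phi)\log n$.
\end{proof}

\subsection{Counting light packings}
Deleting $E_D$ can break the cycles of a packing into paths. We therefore carry out the induction for all $T$-joins. The bound does not depend on $T$.

\begin{lemma}\label{lem:entropy}
Let $T\subseteq V(G)$ and $L>0$. Every random admissible $T$-join $F$ of $G$ satisfies
\[
H(F)\le1+\left(385\,\nu_L(G)+72\,\frac{\EE w(F)}L\right)\log n.
\]
Consequently, $G$ has at most $2n^{385\nu_L(G)+72\ell/L}$ admissible $T$-joins of weight at most $\ell$.
\end{lemma}
\begin{proof}
The second statement follows from the first by taking the uniform distribution. We prove the first by induction on $\nu_L(G)$, for all $T$ and all distributions simultaneously.

Let $F'$ be an independent copy of $F$, and let $Y=F\mathbin\triangle F'$. Then $Y$ is even, and in the vertex setting it has maximum degree at most four, so Section~\ref{sec:even} applies. We have $\EE w(Y)\le2\,\EE w(F)$. For every $A\subseteq E(G)$,
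\begin{equation}\label{eq:transfer}
H(F\cap A)=H(Y\cap A\mid F')\le H(Y\cap A).
\end{equation}
Put $\beta=64\log n/L$.

\medskip\noindent\textbf{Case 1} ($2\Phi\le\beta\,\EE w(Y)$).
Choose one cycle in each component of $Y$. These cycles are vertex-disjoint, so at most $\nu_L(G)$ of them have length at most $L$. At most $w(Y)/L$ of them are longer. Thus $\kappa(Y)\le\nu_L(G)+w(Y)/L$. By \eqref{eq:transfer} and Lemma~\ref{lem:encode},
\[
H(F)\le H(Y)\le1+\beta\,\EE w(F)+4\left(\nu_L(G)+\frac{2\,\EE w(F)}L\right)\log n,
\]
which is within the claimed bound.

\medskip\noindent\textbf{Case 2} ($2\Phi>\beta\,\EE w(Y)$).
Apply Lemma~\ref{lem:moore} with $\lambda=\rho+\beta w$. By \eqref{eq:price}, $\Lambda=2\Phi+\beta\,\EE w(Y)<4\Phi$. We obtain a cycle $D$ with
\[
\rho(D)+\beta w(D)\le64\log n.
\]
In particular $w(D)\le L$, so this case does not arise when $\nu_L(G)=0$. By \eqref{eq:transfer} and Lemma~\ref{lem:reveal},
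\[
H(F\cap E_D)\le1+384\log n\le385\log n.
\]
The cycle $D$ depends only on the distribution of $F$. Conditioned on $F\cap E_D=A$, the set $F\setminus E_D$ is a random admissible $T_A$-join of $G-E_D$, where $T_A$ is the symmetric difference of $T$ and the set of odd-degree vertices of $A$. By \eqref{eq:drop}, the induction hypothesis applies to it. Averaging over $A$ gives
\[
H(F\mid F\cap E_D)\le1+\left(385\bigl(\nu_L(G)-1\bigr)+72\,\frac{\EE w(F)}L\right)\log n.
\]
Adding the last two displays completes the induction.
\end{proof}

The case $T=\emptyset$ of Lemma~\ref{lem:entropy} is Theorem~\ref{thm:count}.

\subsection{The algorithm}\label{sec:alg}
We can now prove the main result.

\thmmain*
\begin{proof}
Let $\cF$ be the family of admissible edge sets with at most two odd-degree vertices. Every nonempty $F\in\cF$ has an edge $e$ with $F\setminus\{e\}\in\cF$: take an edge at an odd-degree vertex if there is one, and any edge otherwise.

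Start with a priority queue containing $\emptyset$. Repeatedly extract a lightest set $F$, and insert every set $F\cup\{e\}\in\cF$ that has not been inserted before. Since weights are positive, this lists $\cF$ in order of nondecreasing weight.

When an even set $F$ is extracted, compute the maximum number $\mu(F)$ of disjoint cycles in $F$ from
\[
\mu(\emptyset)=0,\qquad\mu(F)=1+\max\{\mu(F\setminus C): C\subseteq F\text{ is the edge set of a cycle}\}.
\]
This is valid in both settings, as edge-disjoint cycles in a set of maximum degree two are vertex-disjoint. All the sets $C$ and $F\setminus C$ belong to $\cF$ and have already been extracted, so it suffices to scan the extracted sets. Stop as soon as $\mu(F)\ge k$, and recover $k$ cycles by tracing back the recurrence. These cycles are optimal, because the union of any $k$ disjoint cycles is a member of $\cF$ with $\mu\ge k$. If the queue runs empty, then no $k$ disjoint cycles exist.

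If $N$ sets are extracted, the running time is $N^{\OO(1)}n^{\OO(1)}$. Suppose that a packing exists, and let $\ell^*$ be the optimum. All extracted sets have weight at most $\ell^*$. For $L=\ell^*/(2k)$, optimality gives $\nu_L(G)\le k-1$. There are at most $n^2$ choices for the set of odd-degree vertices, so Lemma~\ref{lem:entropy} gives
\[
N\le n^2\cdot2n^{385(k-1)+144k}\le2n^{529k}.
\]
If no packing exists, the same bound follows by taking $L=\ell=w(E(G))+1$ in the lemma.
\end{proof}

\section{\mvc}
We now turn to Theorem~\ref{thm:vector}. A \emph{$(K,L)$-flower} consists of $K$ pairwise edge-disjoint cycles, each of length at most $L$, together with a \emph{core} of at most two vertices, such that every vertex outside the core lies on at most one of the cycles. The core may be empty. Our first lemma says that many short paths force a flower.

\begin{lemma}\label{lem:flower}
Given $(G,w)$, $K$, and $L$, in $(nK)^{\OO(1)}$ time one can either find a $(K,L)$-flower, or correctly conclude that any two vertices are joined by at most $2^{\OO(K^6)}$ paths of length at most $L/6$.
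\end{lemma}
\begin{proof}
Put $t=10K^3$, $q=35t$, and $M=8qt$. For a vertex $u$, let $T$ be a shortest-path tree rooted at $u$ that spans the vertices at distance at most $L/6$ from $u$. Let $R$ be the set of edges outside $T$ that have both ends in $T$ and weight at most $L/6$. Every $u$-$v$-path of length at most $L/6$ lies in $T+R$. It is determined by its edges in $R$, since $T$ contains no nonempty even set. So if $|R|<M$ for every $u$, the second outcome holds.

Otherwise fix $u$ with $|R|\ge M$, and keep exactly $M$ edges of $R$. Paths in $T$ have length at most $L/3$. Hence a cycle of $T+R$ with at most two edges of $R$ has length at most $L$.

For each end $x$ of each edge of $R$, attach to $x$ a new leaf, called a \emph{token}. While at least $q$ tokens remain, take a lowest vertex $v$ with at least $q$ tokens below it. Choose child subtrees of $v$ that together hold between $q$ and $2q$ tokens. Declare these subtrees together with $v$ to be a \emph{part}, and delete them, keeping $v$. What is left at the end is the last part. This gives at most $2M/q+1=16t+1$ edge-disjoint subtrees.

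Form a multigraph on the parts, in which each edge of $R$ joins the parts holding its two tokens. It has $M$ edges and maximum degree at most $2q$. After deleting fewer than $2t$ nodes, more than $4qt\ge\binom{16t+1}2$ edges remain, so there is still a loop or a pair of parallel edges. We can therefore greedily select $t$ node-disjoint loops or parallel pairs. Each selection, together with its one or two parts, contains a cycle of $G$ with at most two edges of $R$. These $t$ cycles are edge-disjoint.

For such a cycle $D$, let $\tau(D)$ be the set of topmost vertices of its one or two parts. If $v\in V(D)\setminus\tau(D)$, then a part of $D$ contains the edge from $v$ to its parent. So for each $v$ there is at most one such $D$. Draw an arc from $D$ to $D'$ if $\tau(D)$ meets $V(D')\setminus\tau(D')$. All out-degrees are at most two. The underlying graph is therefore $4$-degenerate, and we can find an independent set of $t/5=2K^3$ cycles in it. Any two of these cycles satisfy
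\[
V(D)\cap V(D')\subseteq\tau(D)\cap\tau(D').
\]
Among them, take a maximal subfamily whose sets $\tau(D)$ are pairwise disjoint. If it has at least $K$ members, we have a flower with empty core. Otherwise some vertex $z$ lies in $\tau(D)$ for at least $K^2$ cycles. If a second vertex $z'$ lies in $K$ of these sets, we have a flower with core $\{z,z'\}$. If not, we greedily choose $K$ of the sets that pairwise meet only in $z$, and obtain a flower with core $\{z\}$.
\end{proof}

Next we combine flowers that have different length bounds.

\begin{lemma}\label{lem:combine}
There is an absolute constant $\gamma$ such that the following holds for $K=\gamma k^5$. Let $\ell_1\le\dots\le\ell_k$. Suppose that for each $i\in[k]$, $G$ has a $(K,\ell_i)$-flower $\cD_i$ with core $Z_i$, and that the cores are pairwise disjoint. Then $G$ has vertex-disjoint cycles $C_1,\dots,C_k$ with $w(C_i)\le\ell_i$.
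\end{lemma}
\begin{proof}
The estimates below hold for a sufficiently large integer $\gamma$. Let $Z=\bigcup_iZ_i$. From each $\cD_i$, discard the at most $2k$ cycles that meet $Z\setminus Z_i$. At least $K/2$ cycles remain. Let $U_i$ be the union of the remaining cycles of $\cD_1,\dots,\cD_i$. In $U_i$, vertices of $Z$ have degree at most $2K$, and other vertices have degree at most $2k$. Put
\[
x_i=\sum_{v\in V(U_i)}(\deg_{U_i}v-2)=2\bigl(|E(U_i)|-|V(U_i)|\bigr),
\]
and note that all summands are nonnegative. Let $b$ be the first index with $x_b>K^{3/2}$, or let $b=k+1$ if there is none.

For $i<b$, choose $C_i\in\cD_i$ uniformly and independently. A vertex outside $Z$ lies on $C_i$ with probability at most $2/K$. Two chosen cycles never share a vertex of $Z$. If they intersect, then they are equal or they share one of the at most $K^{3/2}$ vertices of degree at least three in $U_{b-1}$. Hence the chosen cycles fail to be vertex-disjoint with probability at most
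\[
\binom k2\left(\frac2K+K^{3/2}\cdot\frac4{K^2}\right)<\frac12.
\]
This settles the case $b=k+1$.

Suppose that $b\le k$, and let $S=\bigcup_{i<b}V(C_i)$. The sum $\sum_{v\in S\setminus Z}(\deg_{U_b}v-2)$ has expectation at most $2kx_b/K\le x_b/16$. By Markov's inequality, we can fix a choice in which the cycles are vertex-disjoint and this sum is at most $x_b/8$. Since $S$ spans at least $|S|$ edges, deleting $S$ from $U_b$ lowers the number of edges minus the number of vertices by at most $\sum_{v\in S}(\deg_{U_b}v-2)$. The degrees in $Z$ sum to at most $4kK$. So $U=U_b-(S\cup Z)$ satisfies
\[
|E(U)|-|V(U)|\ge\frac{x_b}2-\frac{x_b}8-4kK\ge\frac{K^{3/2}}4.
\]
As $U$ has maximum degree at most $2k$, at least $K^{3/2}/(8k)$ vertices must be deleted to make it a forest. The ratio of this number to $2kK\log(2kK)$ tends to infinity with $\gamma$, uniformly in $k$. By Proposition~\ref{prop:ep}, $U$ has $2kK$ vertex-disjoint cycles. Their total length is at most $w(U_b)\le kK\ell_b$, so at least $k$ of them have length at most $\ell_b$. We take $C_b,\dots,C_k$ from among these.
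\end{proof}

The two lemmas give a short list of paths from which solutions can be built.

\begin{lemma}\label{lem:list}
Given $(G,w)$ and positive numbers $\ell_1\le\dots\le\ell_k$, in $2^{k^{\OO(1)}}n^{\OO(1)}$ time one can either correctly conclude that there are disjoint cycles $C_1,\dots,C_k$ with $w(C_i)\le\ell_i$, or compute an index $j\in[k]$ and a family $\cP$ of at most $2^{k^{\OO(1)}}n^2$ nontrivial paths with the following property. For every $h\ge j$, any $h$ disjoint cycles of total length at most $h\ell_j$ can be cut into at most $26h$ paths from $\cP$, with at least three paths per cycle. In the edge setting, $j=1$.
\end{lemma}
\begin{proof}
Let $K=\gamma k^5$. In the vertex setting, for $i=1,2,\dots,k$, apply Lemma~\ref{lem:flower} with $L=\ell_i$ to $G$ minus the cores found so far. If $k$ flowers are found, Lemma~\ref{lem:combine} gives the first outcome. Otherwise let $j$ be the first step at which no flower is returned, and let $Z$ be the union of the earlier cores. In the edge setting, apply Lemma~\ref{lem:flower} once, with $L=\ell_1$. A flower gives the first outcome. Otherwise put $j=1$ and $Z=\emptyset$.

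Let $\cP$ consist of all single edges of $G$ and all nontrivial paths of length at most $\ell_j/6$ in $G-Z$. Lemma~\ref{lem:flower} bounds its size, and we can list it by extending paths one edge at a time.

Given $h$ cycles as in the statement, remove their edges incident with $Z$ and any three edges of each cycle. This removes at most $4j+3h\le7h$ edges, each of which is a member of $\cP$. It leaves at most $7h$ nontrivial paths, all in $G-Z$. From each of them, repeatedly cut off the longest prefix of length at most $\ell_j/6$, and then the next edge if there is one. A round that takes such an edge produces at most two pieces and uses length more than $\ell_j/6$, so there are at most $6h$ such rounds. Any other round produces one piece and finishes a path. Altogether there are at most $7h+12h+7h=26h$ pieces.
\end{proof}

\thmvector*
\begin{proof}
Apply Lemma~\ref{lem:list}, and accept in the first outcome. In the second outcome, the cycles $C_1,\dots,C_j$ of any solution have total length at most $j\ell_j$. Hence they form a union of at most $26j$ members of $\cP$. Try all such unions, and keep those that consist of $j$ disjoint cycles obeying the first $j$ bounds. This is easy to test, since $j=1$ in the edge setting. For each of them, delete $E_{C_1}\cup\dots\cup E_{C_j}$ and recurse on $\ell_{j+1},\dots,\ell_k$. A step that lowers $k$ by $j$ has at most $(2^{k^{\OO(1)}}n^2)^{26j}$ branches, so the total time is $2^{k^{\OO(1)}}n^{\OO(k)}$.

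For the second bound we branch on one cycle at a time, as in~\cite{psc}. List the members of the family $\cF$ from Section~\ref{sec:alg} that have weight at most $\ell_1$. If more than $2n^{385k}$ appear, then $\nu_{\ell_1}(G)\ge k$ by Lemma~\ref{lem:entropy}, and we accept. Otherwise we branch on the choice of $C_1$ among the listed sets. The recursion has depth $k$, so it takes $n^{\OO(k^2)}$ time.
\end{proof}

\section{Reductions for \msc}
We now prove the two reductions announced in the introduction.

\thmred*
\begin{proof}[Proof of (i)]
We may assume that $\ell>0$. Apply Lemma~\ref{lem:list} with $\ell_1=\dots=\ell_k=\ell/k$. The first outcome identifies a yes-instance. In the second, every solution can be cut into at most $26k$ paths from $\cP$.

For each of the $2^{\OO(k)}$ sequences $t_1,\dots,t_k\ge3$ with sum at most $26k$, we build one graph. Its vertices are the triples $(i,a,P)$, where $i\in[k]$, $a\in\mathbb Z/t_i\mathbb Z$, and $P$ is a path of $\cP$ with a direction. The weight of this vertex is $w(P)$. We join $(i,a,P)$ and $(i',a',P')$ in the following cases:
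\begin{itemize}
\item $i\ne i'$, and $P$ and $P'$ are disjoint in the sense of the setting;
\item $i=i'$, $a'\notin\{a-1,a,a+1\}$, and $P$ and $P'$ are vertex-disjoint;
\item $i=i'$, $a'=a+1$, and $P'$ starts at the last vertex of $P$ and shares no other vertex with $P$.
\end{itemize}
A clique of size $\sum_it_i$ is exactly a choice of $k$ disjoint cycles, the $i$th of which is cut into $t_i$ consecutive paths from $\cP$. Its weight is the total length of the cycles. We use the budget $\ell$.
\end{proof}

\begin{proof}[Proof of (ii)]
Let the domain be $[N]$, with $N\ge2$. We may assume that the constraints are on distinct pairs of distinct variables, and that there are $p\le2q$ variables. For each variable $x$, take a path $P_x$ with unit weights that consists, in this order, of
\[
s_1,\dots,s_N,\quad l_1,B_1,r_1,\quad\dots,\quad l_N,B_N,r_N,\quad t_1,\dots,t_N.
\]
The \emph{blocks} $B_a$ are subpaths, and the other symbols are vertices. For each constraint on $(x,y)$ and each allowed pair $(a,b)$, reserve an edge $uu'$ in block $B_a$ of $P_x$ and an edge $vv'$ in block $B_b$ of $P_y$. Make the blocks long enough that the reserved edges are distinct and form an induced matching in the paths.

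Let $W$ be four times the total number of vertices. For each allowed pair, add \emph{connectors} $uv$ and $u'v'$ of weight $3W$. They close a \emph{pair cycle} of length $6W+2$. On each path, add the chords $s_al_a$ and $r_at_a$ for all $a\in[N]$. Choose their weights so that the \emph{left cycle} closed by $s_al_a$ has length $4W-a$, and the \emph{right cycle} closed by $r_at_a$ has length $4W+a$. Each chord then has weight at least $7W/2$. Set
\[
k=2p+q,\qquad\ell=8Wp+(6W+2)q=(6W+2)k-(4W+4)p.
\]
The graph is subcubic, so the two notions of disjointness agree for cycles. The weights are polynomially bounded integers, so subdividing edges gives unit weights.

Given a satisfying assignment, take the left and right cycles indexed by the value of each variable, and the pair cycle of each constraint. These $k$ cycles are disjoint and have total length $\ell$.

Conversely, consider $k$ disjoint cycles of total length at most $\ell$. A cycle that is neither left nor right uses two chords or two connectors. It therefore has length at least $6W+2$, with equality only for pair cycles. Each variable contributes at most one left and one right cycle, because these all contain $l_1$ and $r_N$, respectively. If both are present, with indices $a$ and $b$, then disjointness forces $a\le b$, and their total length is $8W+b-a$. Compared with a length of $6W+2$ per cycle, a variable thus saves at most $4W+4$. Equality holds only if both cycles are present and $a=b$.

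The budget forces equality for every variable, and it forces the remaining $q$ cycles to be pair cycles. Assign to each variable its index $a$. Only the block $B_a$ of its path is left free. So each constraint has at most one available pair cycle, and it has one only if it is satisfied. Hence all $q$ constraints are satisfied.
\end{proof}

\section{A faster FPT algorithm for \cp}
To prove Theorem~\ref{thm:cp}, we reduce \cp to $k^{\OO(k)}$ instances with $k^{\OO(1)}$ vertices each. In a multigraph, loops and pairs of parallel edges count as cycles. The next statement combines the algorithmic Erd\H{o}s--P\'osa theorem of~\cite[Section~2]{lmsz} with the leaf reduction of~\cite[Section~4]{lmsz}, which extends a lemma from~\cite{lossy}.

\begin{proposition}[\cite{lmsz}]\label{prop:lmsz}
Given $G$ and $k$, in polynomial time one can either find $k$ vertex-disjoint cycles, or compute an equivalent instance $(G',k)$ of \cp on a multigraph $G'$, together with a set $X$ of $\OO(k\log k)$ vertices, such that $G'-X$ is a forest with at most $|X|^2(2|X|+1)$ vertices of degree at most one.
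\end{proposition}

\thmcp*
\begin{proof}
Apply Proposition~\ref{prop:lmsz}. Keep at most two edges between any two vertices and at most one loop at any vertex. Add to $X$ all vertices of degree at least three in the forest $G'-X$. Now $|X|=k^{\OO(1)}$, and $G'-X$ is a disjoint union of $k^{\OO(1)}$ paths.

Call $x\in X$ \emph{heavy} if it has at least $2k$ distinct neighbors on one of these paths. If there are $k$ heavy vertices, we accept. To justify this, assign each of $k$ heavy vertices to such a path. On a path, take the shortest prefix containing two neighbors of some assigned vertex $x$. This prefix together with $x$ contains a cycle. Deleting both costs every other assigned vertex at most two neighbors on the path. We can therefore repeat until all $k$ vertices lie on disjoint cycles.

So assume that fewer than $k$ vertices are heavy. Mark the ends of the paths, and all path vertices adjacent to a non-heavy vertex of $X$. There are $k^{\OO(1)}$ marked vertices. Call the maximal unmarked subpaths \emph{segments}, and fix a direction on each. Call an edge between $X$ and a segment a \emph{spoke}. Every spoke has a heavy end, so a solution uses fewer than $2k$ spokes. For a set $A$ of fewer than $2k$ spokes, let $G_A$ be obtained from $G'$ by deleting all other spokes. Then $(G',k)$ is a yes-instance if and only if some $(G_A,k)$ is.

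The \emph{pattern} of $A$ records one sequence for each segment. The sequence has an entry for each vertex of the segment incident with $A$, in order along the segment, and this entry is the multiset of neighbors of the vertex through $A$. A pattern can be written as a list of fewer than $2k$ triples, each consisting of a segment, a heavy vertex, and a bit indicating whether a new entry begins. Hence there are $k^{\OO(k)}$ patterns. For a given pattern, a greedy scan of the segments finds a set $A$ that realizes it, if one exists.

In $G_A$, suppress the segment vertices not incident with $A$, all of which have degree two. The resulting multigraph has $k^{\OO(1)}$ vertices and edges, and up to isomorphism it depends only on the pattern. So it suffices to test one set $A$ for each realizable pattern. Subdivide every edge twice to obtain a simple graph, and apply Theorem~\ref{thm:main} with unit weights. Each test takes $(k^{\OO(1)})^{\OO(k)}=2^{\OO(k\log k)}$ time.
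\end{proof}

\section{Conclusion}
We showed that $k$ disjoint cycles of minimum total length can be found in $n^{\OO(k)}$ time, and that the counting bound behind this is optimal up to constants in the exponent. Several questions remain. For \mvc we obtain a linear exponent only with an additional factor $2^{k^{\OO(1)}}$. Can this factor be removed? Theorem~\ref{thm:red} places \msc between \textsc{Binary CSP} with $\Theta(k)$ constraints and \textsc{Weighted Clique} with clique size $\Theta(k)$. Is it equivalent to one of them? Our methods also leave open the question from~\cite{psc} of whether \msc is fixed-parameter tractable on planar graphs. Finally, can \cp be solved in $2^{o(k\log k)}n^{\OO(1)}$ time?

\end{document}
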